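\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\surface}{\mathfrak{S}}
\newcommand{\surclose}{\overline{\surface}}
\newcommand{\marked}{\mathcal{P}}
\newcommand{\perialg}{R[\mathring{\marked}]}
\newcommand{\quasi}{\mathcal{E}}
\newcommand{\skein}{\mathscr{S}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\Gev}{\Gamma^{\mathrm{ev}}}
\newcommand{\Gma}{\Gamma^{\mathrm{ma}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\term}[1]{\textbf{#1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

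\begin{document}

\title{Center of the Stated Skein Algebra by Corner Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yu determined the center of the stated skein algebra at a root of unity, and the dimension of the algebra over its center. We give a shorter proof of both results. A diagram is recorded by its numbers of arcs at the corners of a triangulation, and central elements are found by dividing these numbers with remainder. This works in the same way at every root of unity and produces a basis of the center.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative domain $R$ and a unit $q^{1/2}\in R$. Let $\surface=\surclose\setminus\marked$, where $\surclose$ is a compact connected oriented surface with nonempty boundary and $\marked$ is a finite set meeting every boundary circle. L\^e's stated skein algebra $\skein_q(\surface)$ \cite{Le} extends the Kauffman bracket skein algebra of Przytycki \cite{Pr} and Turaev \cite{Tu} by admitting tangles that end on the boundary, with a sign at each endpoint.

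When $R=\mathbb{C}$ and $q$ is a root of unity, the generic irreducible representations of a skein algebra are classified by their central characters. Their dimension is the square root of the dimension of the algebra over its center \cite{BG,FKL1}. For surfaces without boundary, the center and this dimension were found by Frohman, Kania-Bartoszynska and L\^e \cite{FKL1,FKL2}. For surfaces with boundary, the answer was announced in \cite{LYSurvey} and proved by Yu \cite{Yu}.

To state it, let $\zeta\in R$ be a root of unity of order $n$, and put $d=\gcd(n,4)$, $N=n/d$ and $\epsilon^{1/2}=(\zeta^{1/2})^{N^2}$. Let $\Phi_\zeta:\skein_\epsilon(\surface)\to\skein_\zeta(\surface)$ be the Frobenius homomorphism of Bloomquist and L\^e \cite{BL}. Write $g$ for the genus, $v$ and $p$ for the numbers of boundary and interior points of $\marked$, and $b_2$ for the number of boundary circles that contain an even number of points of $\marked$. The subalgebra $\mathcal{X}_\zeta\subset\skein_\epsilon(\surface)$ and the finite set $B_\zeta$ of central elements are recalled in Section~\ref{sec-gen}.

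\begin{thm}[Yu; Theorems~\ref{thm-center} and \ref{thm-dim} below]
Let $Z$ be the center of $\skein_\zeta(\surface)$.
\begin{enumerate}
\item For odd $n$, the algebra $Z$ is generated by the image of $\Phi_\zeta$, the peripheral curves and $B_\zeta$.
\item For every $n$, $Z$ is the span of the elements $\gamma$ that satisfy $\gamma\beta=\lambda\Phi_\zeta(\gamma')$ for some product $\beta$ of elements of $B_\zeta$, some polynomial $\lambda$ in the peripheral curves, and some $\gamma'\in\mathcal{X}_\zeta$.
\item With $r=3(v-\chi(\surclose))+2p$, the dimension of $\skein_\zeta(\surface)$ over $Z$ is
\[
D_\zeta=\begin{cases}
N^{r-b_2},&d=1,\\
2^{2\lfloor\frac{v-1}{2}\rfloor}N^{r-b_2},&d=2,\\
2^{2g+2v-2}N^{r-b_2},&d=4.
\end{cases}
\]
\end{enumerate}
\end{thm}

Our proof records a basis diagram $\alpha_w$ by a nonnegative function $w$ on the corners of a triangulation. If $\alpha_w$ is a leading term of a central element, then commuting with the sides of one face at a time shows that $w$ is constant modulo $N$ around each vertex. Division with remainder gives $w=m+Nl$. The quotient $l$ again records a diagram, and the remainder $m$ records a family of arcs cutting off the vertices. The product of these arcs with $\Phi_\zeta(\alpha_l)$ is central, and such products form a basis of $Z$ (Theorem~\ref{thm-basis-center}). Unlike (2), this description has no denominators. The value of $d$ matters only afterwards, when we compute the radical of one bilinear form modulo $2$ and modulo $4$.

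We quote the basis theorem and the height exchange relation from \cite{Le}, the length coordinate embedding from \cite{LY}, and the existence of $\Phi_\zeta$ from \cite{BL}. All of them also underlie \cite{Yu}. The proof there uses in addition the shear coordinate quantum trace, an identity between face and vertex matrices, the skew-transparency of $\Phi_\zeta$, and a dimension theorem from \cite{FKL2}. It cancels leading terms separately for $d=1,2,4$, with a further argument for (1). None of these additional steps is needed here.

Several ideas are borrowed. Induction on leading terms is the method of \cite{FKL1,Yu}. Corner weights are train track weights, which Bonahon and Wong used in this subject \cite{BW}. The closest antecedent of Lemma~\ref{lemma-radical} is the count of corner arcs in Yu's proof of (1). Reading off the dimension from a quantum torus was proposed in \cite{LY} and is done in \cite{KW1,KW2,KMW}. The papers \cite{KW1,KW2} treat stated $SL_n$-skein algebras by block matrix calculations. See \cite{KK} for special cases of the theorem at odd order, and \cite{HW} for related algebras of Roger--Yang type.

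\section{Punctured bordered surfaces}

\subsection{Basic definitions}

The points of $\marked$ on $\partial\surclose$ are the \term{vertices}, and the others are the \term{punctures}. For a vertex $u$, let $u'$ be the next vertex in the positive direction of the boundary, possibly $u$ itself. A boundary circle is \term{even} or \term{odd} according to its number of vertices. Let $b$ be the number of boundary circles.

The monogon and the bigon are postponed to Section~\ref{sec-exceptional}. Every other surface has a \term{(quasi)triangulation} $\quasi$. This is a family of disjoint arcs with ends at vertices, called \term{edges}, which includes the boundary edges and cuts $\surface$ into triangles and once-punctured monogons. Fix one. If it has $t$ triangles, then $v-\abs{\quasi}+t+p=\chi(\surclose)$ and $3t+p=2\abs{\quasi}-v$. Hence $\abs{\quasi}+v=r$.

\subsection{Weights associated with a triangulation}

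Order the half-edges at a vertex $u$ counterclockwise, starting with the boundary edge that leaves $u$. The sectors between consecutive half-edges are the \term{inner corners} at $u$. We add two \term{outer corners}: $u_-$ before the first half-edge and $u_+$ after the last. Every half-edge $h$ now has a corner $h^-$ just before it and a corner $h^+$ just after it. See Figure~\ref{fig-corners}.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[baseline=0.4cm]
\fill[gray!20] (-2,0) rectangle (2,1.4);
\draw[very thick,->] (-2,0)--(2,0);
\draw (0,0)--(60:1.6) (0,0)--(120:1.6);
\node at (1.02,1.18) {$h$};
\node at (27:0.95) {$h^-$};
\node at (90:0.95) {$h^+$};
\node at (0.9,-0.3) {$u_-$};
\node at (-0.9,-0.3) {$u_+$};
\node at (0,-0.3) {$u$};
\draw[fill=white] (0,0) circle (2pt);
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}[baseline=0cm]
\draw[fill=gray!20] (0,0)--(2,1.1)--(4,0)--(2,-1.1)--cycle;
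\draw (0,0)--(4,0);
\node at (2,0.2) {$a$};
\node at (1.2,0.28) {$h_1^+$};
\node at (1.2,-0.3) {$h_1^-$};
\node at (2.85,0.28) {$h_2^-$};
\node at (2.85,-0.3) {$h_2^+$};
\foreach \P in {(0,0),(4,0),(2,1.1),(2,-1.1)} \draw[fill=white] \P circle (2pt);
\end{tikzpicture}
\caption{The corners at a vertex, and the two sides of an edge}\label{fig-corners}
\end{figure}

The \term{sides} of an edge $a$ with half-edges $h_1,h_2$ are the pairs $(h_1^+,h_2^-)$ and $(h_1^-,h_2^+)$. The boundary edge from $u$ to $u'$ has the \term{outer side} $(u_-,u'_+)$. Any other side consists of two corners of a triangle, or of the corner of a punctured monogon taken twice.

A \term{weight} is an integer function $w$ on the corners that has the same sum on the two sides of each edge $a$. Call this sum $k_a(w)$, and put
\[
\abs{w}=\sum_{a\in\quasi}k_a(w),\qquad \delta_{u'}(w)=w(u'_+)-w(u_-).
\]
We call $\abs{w}$ the \term{size} of $w$. Let $\Gamma$ be the group of weights and $\Lambda$ the monoid of nonnegative weights. The equations defining $\Gamma$ are linear and homogeneous, so a weight whose values are all divisible by $N$ lies in $N\Gamma$.

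The equation at $a$ says that the jump $w(h^+)-w(h^-)$ is the same for $h=h_1$ and $h=h_2$. A weight is therefore freely determined by one jump for each edge and by the values $w(u_-)$. So $\Gamma$ has rank $r$, with basis
\[
x_a=\one_{>h_1}+\one_{>h_2}\quad(a\in\quasi),\qquad y_u=\one_u\quad(u\text{ a vertex}).
\]
Here $\one_u$ is the indicator function of the corners at $u$, and $\one_{>h}$ is that of the corners that follow $h$ at its vertex. Let $\Lambda_+\subset\Lambda$ be the monoid generated by this basis. Directly from the definitions,
\begin{equation}\label{eq-ends}
\delta_u(x_a)=k_a(y_u)=\text{the number of ends of $a$ at $u$}.
\end{equation}
For the boundary edge $e$ from $u$ to $u'$,
\begin{equation}\label{eq-boundary}
x_e-y_u=\one_{\{u'_+\}}-\one_{\{u_-\}},\qquad k_e(w)\equiv\delta_{u'}(w)\pmod 2.
\end{equation}
In particular, $k_a(x_e)=k_a(y_u)$ for all $a$.

\section{Stated skein algebra}

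\subsection{Definition and basis}

A \term{stated tangle} is a framed tangle in $\surface\times(-1,1)$ whose endpoints carry states $s=\pm$ and have distinct heights over each boundary edge. In a diagram, heights increase in the positive direction of each boundary edge, and states are read in that direction.

The algebra $\skein_q(\surface)$ is spanned over $R$ by isotopy classes of stated tangles and is multiplied by stacking. The relations are those of the Kauffman bracket and two more. First, a trivial arc equals $q^{-1/2}$ if its states are $(-,+)$, and $0$ if its states agree. Second, two adjacent endpoints satisfy the \term{state exchange} relation
\[
D(+,-)=q^2D(-,+)+q^{-1/2}D_\cap,
\]
where $D_\cap$ is obtained by joining the two ends. It follows that every trivial arc is a scalar.

We also need the \term{height exchange} relation \cite[Lemma~2.4]{Le}. Let $\xi,\eta$ be endpoints with consecutive heights, such that $\xi$ precedes $\eta$ on a boundary edge and $s(\xi)\le s(\eta)$. Then
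\begin{equation}\label{eq-height}
(\xi\text{ above }\eta)=q^{-s(\xi)s(\eta)}\,(\eta\text{ above }\xi).
\end{equation}

A \term{peripheral curve} is a small loop around a puncture. It is central. A diagram is \term{increasing} if on each boundary edge the $-$ states come first.

\begin{theorem}[{\cite[Theorem~2.8]{Le}}]\label{thm-Le}
The isotopy classes of increasing diagrams without crossings, trivial loops or trivial arcs form an $R$-basis of $\skein_q(\surface)$.
\end{theorem}

So the peripheral curves generate a polynomial ring $\perialg$, and the basis diagrams without peripheral components form an $\perialg$-basis.

\subsection{Parameterization and grading}

Given $w\in\Lambda$, draw $w(c)$ parallel arcs cutting off each inner corner $c$, and join them across the interior edges. In a punctured monogon these arcs separate the vertex from the puncture. On the boundary edge from $u$ to $u'$, give the first $w(u_-)$ endpoints the state $-$ and the remaining $w(u'_+)$ the state $+$. Call the result $\alpha_w$.

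By the standard theory of normal curves (compare \cite[Section~6.3]{LY}), $w\mapsto\alpha_w$ is a bijection from $\Lambda$ onto the $\perialg$-basis, and $k_a(w)$ is the geometric intersection number of $\alpha_w$ with $a$. The number $\delta_u(w)$ is the sum of the states on the boundary edge that ends at $u$. Put
\begin{align*}
\Gma&=\{w\in\Gamma:\text{all $\delta_u(w)$ have the same parity}\},\\
\Gev&=\{w\in\Gamma:\text{all $k_a(w)$ are even and all $\delta_u(w)$ are divisible by $4$}\}.
\end{align*}
Sums of states and parities of intersection numbers are preserved by the relations and add under stacking. Hence $\skein_q(\surface)$ is graded by $\Gamma/\Gev$, with $\alpha_w$ in degree $w$ and $\perialg$ in degree $0$.

The \term{matching} and \term{even} subalgebras are the $\perialg$-spans of the $\alpha_w$ with $w\in\Gma$ and $w\in\Gev$, respectively. These are the subalgebras of \cite{Yu}. Indeed, the edges span the group dual to $H=H_1(\surclose,\partial\surface;\ints/2)$, so the parities of the $k_a(w)$ record exactly the class of $\alpha_w$ in $H$.

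\subsection{Filtration}

Write $\doteq$ for equality up to a power of $q^{1/2}$. Let $F_t$ be the $\perialg$-span of the $\alpha_w$ with $\abs{w}\le t$. The next lemma and its proof are the stated version of a familiar fact \cite{AF,FKL1}.

\begin{lemma}\label{lemma-product}
For $w,z\in\Lambda$, we have $\alpha_w\alpha_z\doteq\alpha_{w+z}$ modulo $F_{\abs{w+z}-1}$.
\end{lemma}

\begin{proof}
A diagram that meets the edges in $t$ points lies in $F_t$. This is because it is reduced to basis elements by smoothing crossings, removing trivial components and exchanging states, and none of these steps adds an intersection.

Thicken the edges to strips, and draw the arcs of $\alpha_w$ and $\alpha_z$ side by side in each inner corner. The product then has a diagram made of $w(c)+z(c)$ disjoint arcs at each inner corner $c$, and of a braid on $k_a(w+z)$ strands across the strip of each edge $a$. Exactly one smoothing of this braid is the trivial braid. In every other smoothing some strands turn back, and the number of intersections with $a$ drops after an isotopy or the removal of trivial components.

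Modulo $F_{\abs{w+z}-1}$, the product is thus a power of $q$ times the diagram $\alpha_{w+z}$ with the states on each boundary edge permuted. State exchanges put the states in order, and each term $D_\cap$ has two fewer endpoints.
\end{proof}

\subsection{The quantum torus}

Let $X_a=\alpha_{x_a}$ and $Y_u=\alpha_{y_u}$. The arc $X_a$ is the edge $a$ with both ends slid off their vertices in the negative direction of the boundary, and stated $+$. The arc $Y_u$ cuts off $u$, with state $+$ on the incoming edge and $-$ on the outgoing edge $e$. It is called $X_{\hat e}$ in \cite{LY,Yu}.

For $z\in\Lambda_+$, the diagram $\alpha_z$ is a disjoint union of copies of these arcs. It is increasing, so \eqref{eq-height} allows any change of heights. Hence $\alpha_z$ is, up to a power of $q^{1/2}$, the product of its components in any order. For two basis vectors $w,z$ of $\Gamma$, the same relation gives
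\begin{equation}\label{eq-form}
\alpha_w\alpha_z=q^{\langle w,z\rangle}\alpha_z\alpha_w,\qquad
\langle w,z\rangle=\sum_{\xi,\eta}\sgn(\xi-\eta)s(\xi)s(\eta).
\end{equation}
The sum is over endpoints $\xi$ of $\alpha_w$ and $\eta$ of $\alpha_z$ on a common boundary edge, with the two arcs drawn disjointly. Extend $\langle\,,\rangle$ to an alternating bilinear form on $\Gamma$. The following formulas are equivalent to those obtained from a matrix identity in \cite[Section~4.1]{Yu}.

\begin{lemma}\label{lemma-form}
For $w\in\Gamma$, a vertex $u$, and an edge $a$ with ends at $u_1,u_2$,
\[
\langle y_u,w\rangle=\delta_u(w)+\delta_{u'}(w),\qquad
\langle x_a,w\rangle=\delta_{u_1}(w)+\delta_{u_2}(w)-2k_a(w).
\]
\end{lemma}

\begin{proof}
We may take $w$ to be a basis vector. Draw $Y_u$ closer to $u$ than $\alpha_w$. Its $+$ end is then last on its edge and its $-$ end is first on its edge, which gives the first formula.

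For $w=y_u$, the right side of the second formula is $\delta_u(x_a)-\delta_{u'}(x_a)-2\delta_u(x_a)$ by \eqref{eq-ends}, and this is $-\langle y_u,x_a\rangle$.

For $w=x_{\tilde a}$, write the right side as $\sum_{i=1,2}\bigl(\delta_{u_i}(w)-w(h_i^-)-w(h_i^+)\bigr)$. A half-edge $h$ of $\tilde a$ at $u_i$ contributes $1$, $0$ or $-1$ to the $i$-th term according as $h_i<h$, $h_i=h$ or $h_i>h$. The slid ends lie on the boundary in the order opposite to that of their half-edges, so the total is the sum in \eqref{eq-form}.
\end{proof}

Let $\torus$ be the $\perialg$-algebra with invertible generators $X_a,Y_u$, subject to the relations \eqref{eq-form}. Its ordered monomials $X^w$, $w\in\Gamma$, form a basis. They satisfy $X^wX^z\doteq X^{w+z}$ and $X^wX^z=q^{\langle w,z\rangle}X^zX^w$. The \term{exponents} of an element of $\torus$ are the $w$ for which $X^w$ has a nonzero coefficient.

\begin{theorem}[{\cite[Section~4]{LY}, extending \cite{Mu}}]\label{thm-LY}
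There is an embedding of $\perialg$-algebras $\skein_q(\surface)\hookrightarrow\torus$ that sends the arcs $X_a,Y_u$ to the generators of the same names.
\end{theorem}

The ring $R$ is Noetherian in \cite{LY}. This is no restriction, since $R$ is a directed union of Noetherian subrings and the bases do not depend on $R$. From now on we regard $\skein_q(\surface)$ as a subalgebra of $\torus$.

\begin{proposition}\label{prop-top}
For $w\in\Lambda$, we have $\alpha_w\doteq X^w+\sum_z\lambda_zX^z$, where $\lambda_z\in\perialg$ and the sum is over weights with $\abs{z}<\abs{w}$ and $z\equiv w\pmod{\Gev}$.
\end{proposition}

\begin{proof}
Choose $y\in\Lambda_+$ such that all exponents of $X^y\alpha_w$ lie in $\Lambda_+$. Since $X^z\doteq\alpha_z$ for $z\in\Lambda_+$, the expansion of $X^y\alpha_w$ in monomials is also its expansion in basis diagrams, up to powers of $q^{1/2}$. By Lemma~\ref{lemma-product} and the grading, it consists of $X^{y+w}$, with a power of $q^{1/2}$ as coefficient, and of terms of smaller size in the same class modulo $\Gev$. Now cancel $X^y$.
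\end{proof}

\subsection{The Frobenius homomorphism}

\begin{theorem}[\cite{BL}]\label{thm-BL}
There is an $R$-algebra homomorphism $\Phi_\zeta:\skein_\epsilon(\surface)\to\skein_\zeta(\surface)$ that replaces each arc of a tangle by $N$ parallel copies, taken along the framing, and threads each closed component by the $N$-th Chebyshev polynomial of the first kind.
\end{theorem}

This is proved over $\mathbb{C}$ in \cite{BL}. The formula has integer coefficients, so by Theorem~\ref{thm-Le} the map is defined over the cyclotomic ring $\ints[\zeta^{1/2}]$, and then over $R$ by base change. Besides multiplicativity, we use only two properties:
\begin{equation}\label{eq-Frob}
\Phi_\zeta(\perialg)\subset\perialg,\qquad \Phi_\zeta(X^z)\doteq X^{Nz}\quad(z\in\Lambda_+).
\end{equation}
The second holds for $X_a$ and $Y_u$ by height exchange, and hence for their products.

\begin{corollary}\label{cor-Frob}
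For $l\in\Lambda$, we have $\Phi_\zeta(\alpha_l)\doteq X^{Nl}+\sum_z\lambda_zX^{Nz}$, where $\lambda_z\in\perialg$ and the sum is over weights with $\abs{z}<\abs{l}$ and $z\equiv l\pmod{\Gev}$.
\end{corollary}

\begin{proof}
Take the expansion of $X^y\alpha_l\in\skein_\epsilon(\surface)$ from the proof of Proposition~\ref{prop-top}, apply \eqref{eq-Frob}, and cancel $X^{Ny}$.
\end{proof}

\subsection{Exceptional surfaces}\label{sec-exceptional}

The skein algebra of the monogon is $R$ and $D_\zeta=1$, so there is nothing to prove.

For the bigon, let $\quasi$ consist of one edge, counted as both boundary edges, so that both of its sides are outer. The algebra is $\mathcal{O}_{q^2}(SL_2)$ \cite{CL}. Its standard generators $\mathsf{a},\mathsf{b},\mathsf{c}$ are $X_a$ and the two $Y_u$, and up to powers of $q^{1/2}$ the basis diagrams are $\mathsf{a}^i\mathsf{b}^j\mathsf{c}^k$ and $\mathsf{d}^i\mathsf{b}^j\mathsf{c}^k$. Theorem~\ref{thm-LY} and Proposition~\ref{prop-top} follow from $\mathsf{d}=\mathsf{a}^{-1}(1+q^{-2}\mathsf{b}\mathsf{c})$. Lemma~\ref{lemma-form}, Corollary~\ref{cor-Frob} and the next two sections then apply without change.

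\section{Characterization of the center}

\subsection{Central monomials}

From now on $q=\zeta$. For $j\ge1$, let
\[
\Gamma_j=\{w\in\Gamma:\langle z,w\rangle\equiv0\pmod j\text{ for all }z\in\Gamma\}.
\]
An element of $\torus$ commutes with all the generators exactly when its exponents lie in $\Gamma_n$. The generators belong to $\skein_\zeta(\surface)$, so
\begin{equation}\label{eq-center}
Z=\{\gamma\in\skein_\zeta(\surface):\text{all exponents of $\gamma$ lie in $\Gamma_n$}\}.
\end{equation}

Let $K$ be the group of weights $m=\sum m_uy_u$ with $m_{u'}=-m_u$ for all $u$. Such a weight vanishes on the odd circles, so $K$ has rank $b_2$. It satisfies $\delta_u(m)=2m_u$ and $k_a(m)=m_{u_1}+m_{u_2}$. By Lemma~\ref{lemma-form}, $K\subset\Gamma_j$ for every $j$.

\begin{lemma}\label{lemma-radical}
$\Gamma_n=K+N\Gamma_d$.
\end{lemma}

\begin{proof}
Since $Nl\in\Gamma_n$ if and only if $l\in\Gamma_d$, it suffices to show that $\Gamma_n\subset K+N\Gamma$. Let $w\in\Gamma_n$, write $\delta_u=\delta_u(w)$, and work modulo $n$. For a corner $c$ at $u$, put $f(c)=\delta_u-2w(c)$. Lemma~\ref{lemma-form} gives
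\[
\delta_u+\delta_{u'}\equiv0\quad\text{for every vertex $u$},\qquad
f(c)+f(\tilde c)\equiv0\quad\text{for every side $(c,\tilde c)$}.
\]
We claim that $2f\equiv0$. In a triangle this follows from the relations for its three sides. In a punctured monogon, $c=\tilde c$. On an outer side we have the additional relation $f(u_-)-f(u'_+)=\delta_u+\delta_{u'}\equiv0$. This covers all corners, so
\[
4w(c)\equiv2\delta_u\pmod n\qquad\text{for every corner $c$ at $u$}.
\]
The right side alternates in sign along each boundary circle. It vanishes on an odd circle, because going around that circle gives $\delta_u\equiv-\delta_u$. Finally, $4i\equiv0\pmod n$ is equivalent to $i\equiv0\pmod N$. So $w$ is congruent modulo $N$ to an element of $K$.
\end{proof}

\subsection{A basis of the center}

Let $w\in\Lambda\cap\Gamma_n$, and divide its value at each corner by $N$:
\[
w=m+Nl,\qquad 0\le m<N,\qquad l\ge0.
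\]
By Lemma~\ref{lemma-radical}, $m$ is constant on the corners at each vertex. Thus $m=\sum m_uy_u$ is a weight, and therefore $l\in\Lambda$. Define
\[
\gamma_w=X^m\Phi_\zeta(\alpha_l)\doteq\Bigl(\prod_uY_u^{m_u}\Bigr)\Phi_\zeta(\alpha_l)\in\skein_\zeta(\surface).
\]

\begin{theorem}\label{thm-basis-center}
At every root of unity, the elements $\gamma_w$ with $w\in\Lambda\cap\Gamma_n$ form an $\perialg$-basis of $Z$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor-Frob}, $\gamma_w\doteq X^w+(\text{terms of smaller size})$, so the $\gamma_w$ are linearly independent. The same corollary shows that the exponents of $\gamma_w$ lie in $w+N\Gev$. Lemma~\ref{lemma-form} gives $\Gev\subset\Gamma_4$, so $N\Gev\subset\Gamma_n$ and $\gamma_w$ is central.

Let $\gamma\in Z$ be nonzero. Its exponents of maximal size lie in $\Lambda$ by Proposition~\ref{prop-top}, and in $\Gamma_n$ by \eqref{eq-center}. Subtracting multiples of the corresponding $\gamma_w$ leaves zero, or a central element of smaller maximal size. Sizes of elements of $\Lambda$ are nonnegative integers, so the process stops.
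\end{proof}

\subsection{Generators of the center}\label{sec-gen}

For $d=1,2,4$ respectively, let $\mathcal{X}_\zeta$ be the whole of $\skein_\epsilon(\surface)$, its matching subalgebra, or its even subalgebra. Let $\Gamma'$ be the corresponding group $\Gamma$, $\Gma$ or $\Gev$.

Let $C$ be a boundary circle with consecutive vertices $u_1,\dots,u_t$ and edges $e_1,\dots,e_t$. If $C$ is even, put $\rho_C=\sum(-1)^iy_{u_i}$. These weights form a basis of $K$. If $C$ is odd, put $\rho_C=\sum x_{e_i}$. The set $B_\zeta$ consists of the monomials
\[
Y_{u_1}^{j}Y_{u_2}^{n-j}\dotsm Y_{u_{t-1}}^{j}Y_{u_t}^{n-j}\quad(C\text{ even},\ 0\le j\le n),\qquad
X_{e_1}^N\dotsm X_{e_t}^N\quad(C\text{ odd},\ d=4).
\]
The exponent of the first is $-j\rho_C$ modulo $n\Gamma$, and that of the second is $N\rho_C$.

\begin{lemma}\label{lemma-small}
We have $\Gamma_1=\Gamma$ and $\Gamma_2=\Gma$. The group $\Gamma_4/\Gev$ is a vector space over $\ints/2$ with basis $\{\rho_C\}$, where $C$ runs over all boundary circles.
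\end{lemma}

\begin{proof}
By Lemma~\ref{lemma-form}, $w\in\Gamma_2$ means that $\delta_u(w)$ has the same parity at both ends of each edge. The graph $\quasi$ is connected, so $\Gamma_2=\Gma$.

Let $w\in\Gamma_4$. For the boundary edge $e$ leaving $u$, we have $2k_e(w)=\langle y_u-x_e,w\rangle\equiv0\pmod4$. So all $\delta_u(w)$ are even by \eqref{eq-boundary}. Since $\delta_u+\delta_{u'}\equiv0\pmod4$, the residue of $\delta_u(w)/2$ modulo $2$ is constant along each circle. This defines a homomorphism $\Gamma_4\to(\ints/2)^b$, whose kernel is $\Gev$ by Lemma~\ref{lemma-form}.

The number $\delta_u(\rho_C)$ is $\pm2$ for $u\in C$ and $0$ otherwise, so it remains to check that $\rho_C\in\Gamma_4$. For even $C$ we have $\rho_C\in K$. For odd $C$, \eqref{eq-ends} and \eqref{eq-boundary} show that $k_a(\rho_C)$ is the number of ends of $a$ on $C$. Hence $\langle x_a,\rho_C\rangle=0$, while $\langle y_u,\rho_C\rangle$ is $0$ or $4$.
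\end{proof}

\begin{theorem}\label{thm-center}
The center $Z$ is spanned by the elements $\gamma\in\skein_\zeta(\surface)$ such that $\gamma\beta=\lambda\Phi_\zeta(\gamma')$, where $\beta$ is a product of elements of $B_\zeta$, $\lambda\in\perialg$ and $\gamma'\in\mathcal{X}_\zeta$. If $n$ is odd, then $Z$ is generated by the image of $\Phi_\zeta$, the peripheral curves and $B_\zeta$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lemma-radical} and \ref{lemma-small}, $n\Gamma\subset N\Gamma'\subset\Gamma_n$, and the exponents of the elements of $B_\zeta$ lie in $\Gamma_n$ and generate the finite group $\Gamma_n/N\Gamma'$. In particular, each $\beta$ is a central unit of $\torus$. Also $\Phi_\zeta(\mathcal{X}_\zeta)$ is central, because $\Phi_\zeta(\alpha_l)=\gamma_{Nl}$ for $l\in\Lambda\cap\Gamma'$. So every $\gamma$ as in the statement is central.

Conversely, consider a basis element $\gamma_w$, with $w=m+Nl$. Generators of a finite group also generate it as a monoid. So there is a product $\beta\doteq X^z$ of elements of $B_\zeta$ with $w+z\in N\Gamma'$. Then $m+z\in\Lambda_+\cap N\Gamma$, say $m+z=Ny$ with $y\in\Lambda_+$, and
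\[
\gamma_w\beta=\beta\gamma_w\doteq X^{Ny}\Phi_\zeta(\alpha_l)\doteq\Phi_\zeta(X^y\alpha_l).
\]
The element $X^y\alpha_l$ is homogeneous of degree $y+l=(w+z)/N\in\Gamma'$, so it belongs to $\mathcal{X}_\zeta$. Thus all $\perialg$-multiples of $\gamma_w$ have the stated form, and they span $Z$ by Theorem~\ref{thm-basis-center}.

If $n$ is odd, then $N=n$. By Lemma~\ref{lemma-radical}, the remainders $m_u$ on a circle are either all zero, or the circle is even and they are $j,n-j,\dots,j,n-j$. So $X^m$ is a product of elements of $B_\zeta$ up to a unit of $R$, and Theorem~\ref{thm-basis-center} gives the last claim.
\end{proof}

\section{Dimension over the center}

Let $\tilde Z$ be the field of fractions of $Z$, which is a domain by Theorem~\ref{thm-LY}.

\begin{theorem}\label{thm-dim}
$\dim_{\tilde Z}\bigl(\skein_\zeta(\surface)\otimes_Z\tilde Z\bigr)=D_\zeta$.
\end{theorem}

\begin{proof}
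The monomials $X^{nz}$ with $z\in\Lambda_+$ lie in $Z$. Inverting them turns $\skein_\zeta(\surface)$ into $\torus$ and, by \eqref{eq-center}, turns $Z$ into the $\perialg$-span of the $X^w$ with $w\in\Gamma_n$. The algebra $\torus$ is free over this span, with one monomial for each coset of $\Gamma_n$. So the dimension is $[\Gamma:\Gamma_n]$.

The group $\Gamma/K$ is torsion free, so its finite index subgroup $\Gamma_d/K$ is free of rank $r-b_2$. Lemma~\ref{lemma-radical} gives
\[
[\Gamma:\Gamma_n]=[\Gamma:\Gamma_d]\,[\Gamma_d:K+N\Gamma_d]=[\Gamma:\Gamma_d]\,N^{r-b_2}.
\]
It remains to read off $[\Gamma:\Gamma_d]$ from Lemma~\ref{lemma-small}. For $d=1$ it is $1$.

For $d=2$ we count as in \cite{Yu}. The graph $\quasi$ is connected, so by \eqref{eq-ends} and \eqref{eq-boundary} the map $(\delta_u\bmod2)_u$ takes $\Gamma$ onto the $2^{v-1}$ vectors with sum zero. The subgroup $\Gma$ is the preimage of the constant vectors among them, of which there are two if $v$ is even and one if $v$ is odd. Hence $[\Gamma:\Gamma_2]=2^{2\lfloor\frac{v-1}{2}\rfloor}$.

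For $d=4$, the map $(k_a\bmod2)_a$ takes $\Gamma$ onto $H$, because every class is represented by a basis diagram. The dimension of $H$ is $v-\chi(\surclose)=v+2g-2+b$. On the kernel of this map all $\delta_u$ are even, and the weights $x_e-y_u$ in \eqref{eq-boundary} show that the residues $\delta_u/2\bmod2$ take all $2^v$ values. So $[\Gamma:\Gev]=2^{2v+2g-2+b}$. Dividing by $[\Gamma_4:\Gev]=2^b$ gives $[\Gamma:\Gamma_4]=2^{2g+2v-2}$.
\end{proof}

\begin{remark}
Finite generation over $Z$ was not needed above, but it follows as well. By Gordan's lemma, $\Lambda=\Omega+n\Lambda$ for a finite set $\Omega\subset\Lambda$. For $z\in\Omega$ and $l\in\Lambda$, we have $\gamma_{nl}\alpha_z\doteq X^{z+nl}+(\text{terms of smaller size})$. The induction in Theorem~\ref{thm-basis-center} then shows that the $\alpha_z$ with $z\in\Omega$ generate $\skein_\zeta(\surface)$ as a $Z$-module.
\end{remark}

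\end{document}
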